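# Einstein Causality on Moyal-Minkowski Spacetime and the Absence of Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borris and Verch proposed a notion of causal separation for elements of the algebra of Moyal-Minkowski spacetime, and suggested defining quantum field theories on that spacetime by the resulting locality axiom. We determine, for every deformation matrix $\theta$ in dimension $n\ge3$, whether fields obeying the axiom can scatter. If $\theta$ has a magnetic part, as it has when time is commutative and in the Doplicher-Fredenhagen-Roberts model, they cannot: the incoming and outgoing states of any number of massive particles coincide. Lorentz covariance is not assumed, and the conclusion persists if causality may fail within an arbitrary finite distance. Poincaré covariant fields obeying the axiom are generalized free fields. If $\theta$ has no magnetic part, every ordinary local field obeys the axiom, so that interacting examples exist in three dimensions.

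## 1 Introduction

When spacetime coordinates do not commute, the principle that spacelike separated observables commute has no evident meaning. What should replace it has been asked since the work of Doplicher, Fredenhagen and Roberts (DFR) [11]. Doplicher calls it a crucial open problem to find an equally sharp principle which reduces to locality at large scales [10], and the question recurs in [2, 25].

Observables can still be assigned to regions. A region is a projection $e$ in a completion of the spacetime algebra, and its observables are generated by the fields $\phi(c)$ with $c=e\star c\star e$ [2]. Borris and Verch [4, Sec. 5] supplied a candidate for the missing relation of spacelike separation: two elements of the algebra are separated if the causal propagator of the Dirac equation does not connect them. They suggested that a quantum field theory on a non-commutative spacetime might be a net which is local for this relation, perhaps up to small violations. They left open which theories of this kind exist.

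We take up this question for Wightman-type fields on Moyal-Minkowski spacetime. The answer depends on whether $\theta$, regarded as a generator of Lorentz transformations, contains a rotation. If it does, we say that $\theta$ has a *magnetic part*. This covers all the deformed spacetimes with commutative time studied in [4], and every irreducible representation of the DFR spacetime. Our results are as follows.

- If $\theta$ has a magnetic part, causal fields describing massive particles have a trivial S-matrix (Theorem 7.1). This remains true if commutativity is demanded only beyond a fixed distance from the light cone, however large.
- Under the same condition, causal fields which are Poincaré covariant are generalized free fields (Theorem 7.2). No mass gap is needed for this.
- If $\theta$ has no magnetic part, every ordinary local field is causal (Theorem 8.1).

The first two results use only regions described by two commuting coordinates, for which the meaning of "spacelike" is not in doubt. They therefore apply to any principle that reproduces locality for such regions beyond some finite distance.

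Earlier work on causality in this setting is mainly of two kinds. One kind shows that particular operators in particular models violate ordinary microcausality [8, 14, 23]. The other studies weaker substitutes, such as the light-wedge condition [1, 7], $\theta$-locality [22] and wedge-locality [15]. In both, fields are localized at points or subsets of the undeformed spacetime. The sequel [19] to [4] treats non-commutative time for linear equations with external potentials. We know of no earlier model-independent result on the compatibility of scattering with localization in the deformed algebra.

The mechanism behind Theorem 7.1 is the following. For the Moyal algebra, a wave packet at $x$ with momentum $p$ is a dipole with endpoints $x\pm\theta p/2$, a picture due to [3, 21]. We show that two causal fields can fail to commute only if the head of one dipole is causally connected to the tail of the other. In a highly boosted frame the dipoles are long. If two particles do not touch head to tail, their creation operators commute. If they do, the creation operator of one commutes with the annihilation operator of the other. Either relation prevents scattering, up to an error exponentially small in the boost parameter. But the scattering probability is analytic in that parameter, and of exponential type in a half-plane. It must therefore vanish.

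The article is organized as follows. Sec. 2 fixes the assumptions on the fields. Sec. 3 introduces causal separation and gives examples. In Sec. 4 we determine the support of the commutator. Sec. 5 contains the exponential estimate and Sec. 6 the analyticity. The main theorems are proved in Sec. 7, and the remaining matrices $\theta$ are treated in Sec. 8. Sec. 9 discusses the scope of the results. An estimate on wave packets is deferred to Appendix A.

## 2 Quantum fields and their scattering states

Let $n\ge3$. We write $x=(x^0,\underline x)$ and $p\cdot x=p^0x^0-\underline p\,\underline x$, and denote the open forward cone by $V_+$. Our conventions for test functions are
$$f(x)=\int e^{-ip\cdot x}\hat f(p)\,d^np,\qquad \alpha_vf=f(\,\cdot-v).$$
The norms $\|\cdot\|_K$ form an increasing sequence defining the topology of Schwartz space $\mathscr S$.

We consider finitely many hermitian fields $\phi,\phi',\dots$ on a Hilbert space with a unit vector $\Omega$. Charged fields are included through their real and imaginary parts. We always assume:

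**(W1)** The fields are operator-valued tempered distributions on the dense domain $\mathcal W$ which they generate from $\Omega$. Each is of Bose or Fermi type, and vacuum expectation values with an odd number of Fermi fields vanish.

**(W2)** There is a unitary representation $U(v)=e^{iP\cdot v}$ with $U(v)\phi(f)U(v)^{-1}=\phi(\alpha_vf)$. The spectrum of $P$ lies in $\overline V_+$, and the invariant vectors are the multiples of $\Omega$.

Neither locality nor Lorentz covariance is assumed. Brackets denote graded commutators, $[\phi,\phi']=\phi\phi'-\varepsilon\phi'\phi$, where $\varepsilon=-1$ for two Fermi fields and $\varepsilon=1$ otherwise. For scattering theory we add:

**(W3)** The spectrum of $P$ lies in $\{0\}\cup\{p\cdot p\ge\mu^2\}$ for some $\mu>0$.

We say that $\phi$ *interpolates a particle* of mass $m$ if $m^2$ is an isolated eigenvalue of $P\cdot P$ on the closure of $\{\phi(f)\Omega\}$. The mass shell then has a Lorentz invariant open neighbourhood $O\subset V_+$ such that $\phi(f)\Omega$ has mass $m$ whenever $\hat f\in C_0^\infty(O)$. Such $f$ are called *admissible*. Put
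$$\omega(\underline p)=(|\underline p|^2+m^2)^{1/2},\qquad V(p)=(1,\underline p/\omega(\underline p)),\qquad \hat f_t(p)=e^{it(p^0-\omega(\underline p))}\hat f(p).$$
Then $\phi(f_t)\Omega$ is independent of $t$. If $\Gamma\subset\mathbb R^n$ is a neighbourhood of $V(\operatorname{supp}\hat f)$, then outside $t\Gamma$ the function $f_t$ and its derivatives decay rapidly in $|x|+|t|$. This follows by integration by parts, with bounds in terms of Schwartz norms of $f$.

The outgoing and incoming Haag-Ruelle states [16] are
$$\Psi^\pm=\lim_{t\to\pm\infty}\phi_1(f_{1,t})\cdots\phi_N(f_{N,t})\Omega. \tag{2.1}$$
Their existence in our setting is shown in Sec. 5. The S-matrix is the map $\Psi^+\mapsto\Psi^-$.

## 3 Moyal-Minkowski spacetime and causal separation

Let $\theta^{\mu\nu}$ be real and antisymmetric, and put $(\theta p)^\mu=\theta^{\mu\nu}p_\nu$. The Moyal product is determined by
$$h\star e^{-ip\cdot x}=h(x+\tfrac12\theta p)\,e^{-ip\cdot x},\qquad e^{-ip\cdot x}\star h=h(x-\tfrac12\theta p)\,e^{-ip\cdot x}. \tag{3.1}$$
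It makes $\mathscr S(\mathbb R^n)$ a $*$-algebra, and $\int f\star g=\int fg$.

**Definition 3.1.** For $R\ge0$ let $J_R=\{v:|\underline v|\le|v^0|+R\}$. For real $c_1,c_2\in\mathscr S(\mathbb R^n)$ we write $c_1\perp_Rc_2$ if
$$c_1\star\alpha_vc_2=0\quad\text{for all }v\in J_R.$$
The fields are *causal with range $R$* if $[\phi(c_1),\phi'(c_2)]=0$ for all fields $\phi,\phi'$ whenever $c_1\perp_Rc_2$. They are *causal* if this holds with $R=0$.

The relation $\perp_R$ is symmetric, and being causal with some finite range does not depend on the Lorentz frame. For $\theta=0$ and $R=0$ one recovers ordinary locality. We shall use that a tempered distribution supported in $J_0$ annihilates every Schwartz function vanishing on $J_0$. This holds because $J_0$ is the closure of its interior.

**Lemma 3.2.** *Let $\mathsf S$ be the causal propagator of the Dirac equation with mass $m>0$. Then $c_1\perp_0c_2$ if and only if $\int (c_1\star f)^*\gamma_0\,\mathsf S(c_2\star h)\,d^nx=0$ for all test spinors $f,h$. Thus $\perp_0$ is the relation proposed in [4].*

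*Proof.* For scalar $f,h$ put
$$\varphi(v)=\int\overline{c_1\star f}\;\alpha_v(c_2\star h)=\int\bar f\,(c_1\star\alpha_vc_2\star\alpha_vh).$$
The second condition says that $\int\mathsf S(v)\varphi(v)\,d^nv=0$ for all $f,h$. It holds if $c_1\perp_0c_2$, since $\varphi$ then vanishes on $J_0$.

Conversely, Moyal-multiplying $f$ and $h$ from the right by $e^{-ip\cdot x}$ multiplies $\varphi$ by $e^{ip\cdot v}$. So the condition implies $\mathsf S\varphi=0$. The trace of $\mathsf S$ is a non-zero multiple of the Pauli-Jordan function, which is analytic and not identically zero in each open cone. Hence $\varphi=0$ on $J_0$ for all $f,h$, and $c_1\perp_0c_2$. ∎

Causal fields exist for every $\theta$. For a local generalized free field,
$$[\phi(c_1),\phi'(c_2)]=\int D(v)\Big(\int c_1\star\alpha_vc_2\Big)d^nv \tag{3.2}$$
with $D$ supported in $J_0$, so the field is causal.

There are also examples depending on $\theta$. For the charged free Dirac field, Bogoliubov's formula for the potential $f\mapsto c\star f$ gives the observable $\Phi(c)=\int{:}\psi^+(c\star\psi){:}$. By Wick's theorem, the operator-valued terms in $[\Phi(c_1),\psi(c_2)]$ and $[\Phi(c_1),\Phi(c_2)]$ contain $c_1\star\alpha_vc_2$ or its conjugate, integrated against $\mathsf S(\pm v)$. The scalar term has the form (3.2), because $\Phi(c)\Omega$ differs from its value at $\theta=0$ by a fixed phase factor on the two-particle space. So $\psi$ and $\Phi$ together are causal.

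**Definition 3.3.** The matrix $\theta$ has a *magnetic part* if in some Lorentz frame
$$\theta^{12}=\vartheta>0,\qquad \theta^{1\mu}=\theta^{2\mu}=0\quad(\mu\ne1,2). \tag{3.3}$$

By the normal form of elements of the Lorentz Lie algebra, the only non-zero matrices without a magnetic part are those whose range is a timelike or null two-plane. In particular, $\theta$ has a magnetic part if its rank is at least four, or if $\theta\ne0$ and time is commutative.

## 4 The support of the commutator

In Secs. 4 to 7 we assume (3.3), and that the fields are causal with range $R$. We write $x=(x^0,\mathbf x,x_\perp)$ with $\mathbf x=(x^1,x^2)$, and $x^\pm=x^0\pm x^1$. The Euclidean product in the $\mathbf x$-plane is $\langle\,,\rangle$.

Let $p,p'$ be the momenta conjugate to $x,x'$, and put
$$\xi=x-x',\qquad k=p+p',\qquad q=(p-p')/2.$$
After Fourier transformation in $x+x'$ and $\xi_\perp$, the commutator $[\phi(x),\phi'(x')]$ is a distribution $\mathsf C$ in $(\xi^0,\boldsymbol\xi,k,q_\perp)$. Statements about its support refer to all matrix elements between vectors of $\mathcal W$. We restrict $\mathsf C$ to $|p_\perp|,|p'_\perp|<b$ for an arbitrary $b$. There is then a constant $r$ with $R+\frac12|(\theta p)^0|+\frac12|(\theta p')^0|\le r$. For a unit vector $\nu\in\mathbb R^2$ let $\nu'=(\nu^2,-\nu^1)$.

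**Lemma 4.1.** *After Fourier transformation in $\langle\nu',\boldsymbol\xi\rangle$, the distribution $\mathsf C$ is supported where*
$$\Big||\langle\nu,\boldsymbol\xi\rangle|-\tfrac\vartheta2|\langle\nu',\mathbf k\rangle|\Big|\le|\xi^0|+r \tag{4.1}$$
*or*
$$\Big||\langle\nu,\boldsymbol\xi\rangle|-\vartheta|\langle\nu',\mathbf q\rangle|\Big|\le|\xi^0|+r. \tag{4.2}$$

*Proof.* The two coordinates $y=\pi(x)=(x^0,\langle\nu,\mathbf x\rangle)$ commute. Let $\tilde f(y,\zeta)$ be the Fourier transform of $f$ in the other coordinates, with $\zeta=(\langle\nu',\mathbf p\rangle,p_\perp)$. The vector
$$A\zeta:=\tfrac12\pi(\theta p)=\tfrac12\big((\theta p)^0,\vartheta\langle\nu',\mathbf p\rangle\big)$$
depends only on $\zeta$. By (3.1), left and right Moyal multiplication by $h\circ\pi$ multiply $\tilde f$ by $h(y+A\zeta)$ and $h(y-A\zeta)$, respectively.

For compactly supported $\tilde f$, define the set of endpoints
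$$E(f)=\{y\pm A\zeta:(y,\zeta)\in\operatorname{supp}\tilde f\}.$$
Then $E(\bar f)=E(f)$ and $E(\alpha_vf)=E(f)+\pi(v)$. Suppose that $E(f)-E(g)$ misses $D_R=\{|y^1|\le|y^0|+R\}$. For $v\in J_R$ choose $h\in C_0^\infty(\mathbb R^2)$ equal to $1$ on $E(f)$ and to $0$ on $E(\alpha_vg)$. Then
$$f\star\alpha_vg=f\star(h\circ\pi)\star\alpha_vg=0.$$
The same holds for the real and imaginary parts of $f$ and $g$. Causality therefore gives $[\phi(f),\phi'(g)]=0$.

Consequently the commutator is supported where $y-y'\pm A\zeta\pm A\zeta'\in D_R$ for some choice of signs. Equal signs give (4.1) and opposite signs give (4.2). ∎

Lemma 4.1 is the only place where causality is used. Condition (4.1) describes a head meeting a tail, and (4.2) describes two heads or two tails meeting. We remove the second possibility by varying $\nu$. For this we use Holmgren's theorem in the following form [17, Thm. 8.6.8].

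**(H)** *Let $X_1\subset X_2$ be open convex sets and $\mathsf P$ a differential operator with constant coefficients. Suppose that every characteristic hyperplane meeting $X_2$ meets $X_1$. Then a distribution solving $\mathsf Pu=0$ in $X_2$ and vanishing in $X_1$ vanishes in $X_2$.*

**Proposition 4.2.** *On the support of $\mathsf C$, inequality (4.1) holds for every $\nu$.*

*Proof.* Smear a matrix element of $\mathsf C$ in $(\xi^0,k,q_\perp)$ with a test function having compact support $Z$. This gives $w\in\mathscr S'(\mathbb R^2)$. Let $w_\nu(\sigma,\kappa)$ be its Fourier transform along $\nu'$, where $\sigma=\langle\nu,\boldsymbol\xi\rangle$. Let $I_\nu$ be the compact set of $\sigma$ satisfying (4.1) for some point of $Z$. By Lemma 4.1,
$$\operatorname{supp}w_\nu\subset\{\sigma\in I_\nu\}\cup\big\{\big||\sigma|-\vartheta|\kappa|\big|\le a_0\big\}. \tag{4.3}$$
We may take $a_0$ independent of $\nu$ and such that $I_\nu\subset[-a_0,a_0]$.

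First we show that $w$ has compact support. The distribution
$$u(\tau,\sigma,\kappa)=\int w(\sigma-\tau y,y)\,e^{-i\kappa y}\,dy$$
is smooth in $\tau$ and solves $\partial_\tau u=-i\partial_\sigma\partial_\kappa u$. Up to a non-vanishing smooth factor and a rescaling of $\sigma,\kappa$ by $(1+\tau^2)^{1/2}$, it is $w_\nu$ with $\nu$ parallel to $(1,\tau)$. It therefore vanishes in
$$X_1=\{|\tau|<1,\ \sigma>2a_0+\vartheta|\kappa|\}.$$
Let $X_2=\{|\tau|<1,\ \sigma>2a_0\}$. A characteristic hyperplane contains the $\sigma$-direction or the $\kappa$-direction, so it meets $X_1$ if it meets $X_2$. By (H), $u=0$ in $X_2$. At $\tau=0$ this says that $w=0$ for $\xi^1>2a_0$. Rotating the axes, we find that $w$ has compact support.

Now let $\chi\in C_0^\infty(\mathbb R\setminus I_\nu)$. The function $\kappa\mapsto\int w_\nu(\sigma,\kappa)\chi(\sigma)\,d\sigma$ is entire, and by (4.3) it vanishes for large real $\kappa$. Hence $w=0$ where $\langle\nu,\boldsymbol\xi\rangle\notin I_\nu$. Shrinking $Z$ to a point proves the claim. ∎

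Taking $\nu$ along the two axes, we obtain on the support of $\mathsf C$
$$|\xi^1|\le|\xi^0|+a,\qquad|\xi^0|\ge d, \tag{4.4}$$
where
$$a=r+\tfrac\vartheta2|k^2|,\qquad d=\big||\xi^2|-\tfrac\vartheta2|k^1|\big|-r.$$
The spectrum condition improves this. The next lemma is a version of the Jost-Lehmann-Dyson argument [12].

**Lemma 4.3.** *Let $w\in\mathscr S'(\mathbb R^2)$ have Fourier support in $\{|q^1|\le|q^0|+E\}$, and let $a,d>0$. If (4.4) holds on $\operatorname{supp}w$, then so does*
$$(\xi^0)^2\ge d^2+(|\xi^1|-a)_+^2.$$

*Proof.* Fix $0<\gamma<1$. The function $Q=(q^0)^2-\gamma^2(q^1)^2$ is bounded below near $\operatorname{supp}\hat w$. So $\hat G(q,\sigma)=\cos(\sigma\sqrt Q)\,\hat w(q)$ defines a smooth family of tempered distributions $G(\cdot,\sigma)$. It satisfies
$$\partial_0^2G=\gamma^2\partial_1^2G+\partial_\sigma^2G,\qquad G|_{\sigma=0}=w,\qquad\partial_\sigma G|_{\sigma=0}=0.$$
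Consider the double cone
$$\mathcal D=\Big\{|\xi^0|+\big((\xi^1-X)^2/\gamma^2+\sigma^2\big)^{1/2}<T\Big\}.$$
If $T\le d$ or $T\le|X|-a$, then $w$ vanishes on $\mathcal D\cap\{\sigma=0\}$. In that case $1_{\sigma>0}G$ and $1_{\sigma<0}G$ solve the wave equation in $\mathcal D$, and each vanishes in one half of it. Every characteristic plane meeting $\mathcal D$ meets its axis, and hence both halves. By (H), $G=0$ in $\mathcal D$.

Varying $X$ and $T$, we see that the Cauchy data of $G$ at $\xi^0=0$ are supported in
$$Z_\gamma=\{|\sigma|\ge d,\ |\xi^1|\le a+(1-\gamma^2)^{1/2}|\sigma|\}.$$
The speed of propagation is at most $1$. Hence $w=0$ where $|\xi^0|<\operatorname{dist}((\xi^1,0),Z_\gamma)$. Let $\gamma\to1$. ∎

Let the commutator act on a vector of compact spectral support. By (W2), one operator ordering vanishes unless $p'^0\ge|p'^1|-E$, and the other unless $p^0\ge|p^1|-E$, for some $E$. After smearing in $(\xi^2,k,q_\perp)$ over a small set, Lemma 4.3 therefore applies. Vectors of this kind generated by test functions with compact Fourier support suffice, by continuity. Thus, on the support of $\mathsf C$,
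$$d>0\quad\Longrightarrow\quad d^2\le\xi^+\xi^-+2a|\xi^1|. \tag{4.5}$$

For real $\lambda\ne0$, let $\Lambda_\lambda$ map $(x^+,x^-)$ to $(\lambda x^+,x^-/\lambda)$ and fix the other coordinates. For $\lambda>0$ define the boosted fields $\phi^\lambda(f)=\phi(f\circ\Lambda_\lambda^{-1})$, and let $\mathsf C^\lambda$ be their commutator. They satisfy the assumptions of Sec. 2 with the same masses. Put $\bar\lambda=|\lambda|+|\lambda|^{-1}$.

**Corollary 4.4.** *Let $k,p_\perp,p'_\perp$ range over a bounded set.*

(a) *There is $c_0$ such that $|\boldsymbol\xi|\le|\xi^0|+c_0\bar\lambda$ on the support of $\mathsf C^\lambda$, for all $\lambda>0$.*

(b) *Let $\Xi\in\mathbb R^3$ and $k$ satisfy $\Xi^+=0$ and $|\Xi^2|\ne\frac\vartheta4|k^+|$. Then $(\Xi,k)$ has a neighbourhood $\mathcal N$ such that, for all large $\lambda$, $\mathsf C^\lambda$ vanishes where $((\xi^0,\boldsymbol\xi)/\lambda,k')\in\mathcal N$.*

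*Proof.* If $(\xi,k)$ is in the support of $\mathsf C^\lambda$, then $(\Lambda_\lambda\xi,\Lambda_\lambda k)$ is in that of $\mathsf C$.

(a) Since (4.1) holds for all $\nu$, a point $(\xi^0,\boldsymbol\xi)$ in the support of $\mathsf C$ is a sum of three vectors. One is causal, one has length at most $r$, and one is $\frac{s\vartheta}2(0,-k^2,k^1)$ with $|s|\le1$. Replace $k$ by $\Lambda_\lambda k$ and apply $\Lambda_\lambda^{-1}$. The first vector stays causal, and the other two are $O(\bar\lambda)$.

(b) Evaluate (4.5) at $(\Lambda_\lambda\xi,\Lambda_\lambda k')$ with $(\xi^0,\boldsymbol\xi)=\lambda\Xi'$. Then $a=O(1)$ and
$$d=\lambda\big||\Xi'^2|-\tfrac\vartheta4|k'^+|\big|+O(1).$$
The right side of (4.5) is at most $\lambda^2|\Xi'^+|(|\Xi'^-|+a)+O(1)$. So (4.5) fails near $(\Xi,k)$ for large $\lambda$. ∎

We write $\mathcal G$ for the open set of all $(\Xi,k)$ which have a neighbourhood as in (b).

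## 5 Scattering in a boosted frame

Assume (W3), and let $\phi_1,\dots,\phi_N$ interpolate particles. Repetitions are allowed. The data of Sec. 2 are denoted by $O_j$ and $V_j(p)$. We call $(V_j^1(p),V_j^2(p))$ the *planar velocity*.

By temperedness, a product of $l$ boosted fields satisfies
$$\|(\phi^\lambda\cdots\phi'^\lambda)(F)\,\Omega\|\le\bar\lambda^K\|F\|_K \tag{5.1}$$
for some $K$ depending on $l$.

All commutators will be estimated in the same way. We split $f\otimes g$ by a cutoff function $\chi(\xi^0,\boldsymbol\xi)$ supported where $\mathsf C^\lambda$ vanishes. This does not change the ranges of $k,p_\perp,p'_\perp$. Inside any product of fields, $[\phi^\lambda(f),\phi'^\lambda(g)]$ may then be replaced by the contribution of $(1-\chi)f\otimes g$, to which we apply (5.1).

**Lemma 5.1.** *Let $\mathcal K'_j\subset O_j$ be compact sets with pairwise disjoint sets of planar velocities. For $\operatorname{supp}\hat f_j\subset\mathcal K_j'$ put*
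$$\Psi_\lambda(t)=\phi_1^\lambda(f_{1,t})\cdots\phi_N^\lambda(f_{N,t})\Omega.$$
*The limits $\Psi_\lambda^\pm$ as $t\to\pm\infty$ exist, locally uniformly in $\lambda>0$. Moreover, for some $K$,*
$$\sup_t\|\Psi_\lambda(t)\|\le\bar\lambda^K\prod_j\|f_j\|_K.$$

*Proof.* This is Cook's argument. The operator $\partial_t\phi_j^\lambda(f_{j,t})$ annihilates $\Omega$. Moving it to the right expresses $\dot\Psi_\lambda(t)$ as a sum of terms, each containing a commutator of two different factors.

Up to rapidly decaying tails, the test function of such a commutator is supported in $|\boldsymbol\xi|\ge|\xi^0|+\epsilon|t|$ for some $\epsilon>0$. By Corollary 4.4(a), only the tails contribute once $|t|\ge C\bar\lambda$. For $|t|\le C\bar\lambda$ we use (5.1) directly. Altogether,
$$\|\dot\Psi_\lambda(t)\|\le\bar\lambda^K(1+|t|)^{-2}\prod_j\|f_j\|_K.\qquad∎$$

Define the multilinear map
$$\Delta_\lambda(f_1,\dots,f_N)=\Psi_\lambda^+-\Psi_\lambda^-.$$
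Let $p_j^\circ\in O_j$ be points at which the numbers $w_j(p)=V_j^2(p)/V_j^+(p)$ are pairwise distinct. Choose compact neighbourhoods $\mathcal K_j\subset\operatorname{int}\mathcal K_j'$ of $p_j^\circ$ in $O_j$. We take them so small that the sets $w_j(\mathcal K'_j)$ are disjoint and that the energies in $\mathcal K'_j$ differ by less than $\mu$. The planar velocities are then disjoint too.

**Proposition 5.2.** *For each $M$ there are $c_M>0$ and, for all large $\lambda$, functions $g_j$ with the following properties. The transform $\hat g_j$ equals $1$ on $\mathcal K_j$ and is supported in $\mathcal K_j'$. Each Schwartz norm of $g_j$ is bounded by a power of $\lambda$. Finally,*
$$\|\Delta_\lambda(\alpha_{x_1}g_1,\dots,\alpha_{x_N}g_N)\|\le e^{-c_M\lambda}\qquad\text{if all }|x_j|\le M\lambda.$$

*Proof.* Call a quantity *negligible* if it is $O(e^{-c\lambda})$ for some $c>0$. We write $\approx$ for equality up to negligible terms.

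We take $g_j=\sum_Qg_j^Q$, with the wave packets of Lemma A.1 for $\mathcal K_j$ and a small parameter $\eta$. Fix a configuration $(a_j,p_j)_{j}$ with $|a_j|\le M$ and $p_j\in\mathcal K_j$. We shall find $\eta_0>0$ such that, for each $\eta\le\eta_0$, the vector
$$\Delta_\lambda(\alpha_{\lambda a_1'}g_1^{Q_1},\dots,\alpha_{\lambda a_N'}g_N^{Q_N})$$
is negligible, uniformly for $a'_j$ and $p_{Q_j}$ within distance $\eta_0$ of $a_j$ and $p_j$. The configurations form a compact set, so this proves the proposition.

*Step 1: world lines.* Put $V_j=V_j(p_j)$ and
$$t_j(\tau)=(\tau-a_j^+)/V_j^+,\qquad X_j(\tau)=a_j+t_j(\tau)V_j,\qquad\ell_j=\tfrac\vartheta4p_j^+>0.$$
Then $X_j^+(\tau)=\tau$, and the affine functions $X_j^2(\tau)$ have distinct slopes $w_j(p_j)$. Say that $i$ and $j$ are *in contact* at $\tau$ if
$$|X_i^2(\tau)-X_j^2(\tau)|=\ell_i+\ell_j.$$
There are finitely many contact times. Three particles are never pairwise in contact: for $X_i^2\le X_j^2\le X_l^2$ this would give $\ell_i+\ell_l=\ell_i+2\ell_j+\ell_l$.

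Define
$$B_j(\tau)=\phi_j^\lambda\big(\alpha_{\lambda a'_j}(g_j^{Q_j})_{\lambda t_j(\tau)}\big).$$
By Lemma A.1, its test function has Fourier support within $O(\eta_0)$ of $p_j$. It is negligible outside a ball of radius $O(\eta_0\lambda(1+|\tau|))$ about $\lambda X_j(\tau)$.

Hence, for given $\tau,\tau'$ and small $\eta_0$, the following two rules hold inside any product of the $B$'s and their adjoints. Points are projected to the coordinates $(x^0,\mathbf x)$.
$$\begin{aligned}[B_i(\tau),B_j(\tau')]&\approx0&&\text{if }(X_i(\tau)-X_j(\tau'),\,p_j+p_i)\in\mathcal G,\\ [B_i(\tau)^*,B_j(\tau')]&\approx0&&\text{if }(X_i(\tau)-X_j(\tau'),\,p_j-p_i)\in\mathcal G.\end{aligned} \tag{5.2}$$
If a polynomial in these operators applied to $\Omega$ gives a negligible vector $\Theta$, then $B\Theta$ is negligible as well. Indeed $\|B\Theta\|^2\le\|\Theta\|\,\|B^*B\Theta\|$, and the last factor is polynomially bounded.

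*Step 2: large times.* Let $\Upsilon(\tau)=B_1(\tau)\cdots B_N(\tau)\Omega$. We first check that, for fixed $\lambda$, its limits as $\tau\to\pm\infty$ are the scattering states. Replace $t_j(\tau)$ by
$$\tau/(1+\sigma V_j^1)-\sigma a_j^+/V_j^+,\qquad0\le\sigma\le1.$$
The choice $\sigma=0$ gives the vector of Lemma 5.1. For $\sigma<1$ the vectors $V_j/(1+\sigma V_j^1)$ are distinct points of a spacelike plane in $\mathbb R^3$. For $\sigma=1$ they lie in a null plane and have distinct $x^2$-components. So they are mutually spacelike, uniformly in $\sigma$. For small $\eta_0$, the argument of Lemma 5.1 shows that the $\sigma$-derivative decays rapidly in $\tau$. The limits are therefore independent of $\sigma$.

Since $X_i(\tau)-X_j(\tau)$ grows linearly in a spacelike direction, we can choose $T$ such that for $|\tau|\ge T$ no contact occurs and
$$|\mathbf X_i-\mathbf X_j|\ge|X_i^0-X_j^0|+2c_0+\epsilon(1+|\tau|)$$
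with some $\epsilon>0$. Corollary 4.4(a), Lemma A.1 and Cook's argument give $\|\dot\Upsilon(\tau)\|\le Ce^{-c\lambda}\tau^{-2}$ for $|\tau|\ge T$, if $\eta_0$ is small. It remains to prove $\Upsilon(T)\approx\Upsilon(-T)$.

*Step 3: bounded times.* Let $\tau_*\in[-T,T]$ and $\tau=\tau'=\tau_*$. By Corollary 4.4(b), the first condition in (5.2) holds for pairs not in contact at $\tau_*$. The second holds for pairs in contact, because $\ell_i+\ell_j\ne|\ell_i-\ell_j|$. As $\mathcal G$ is open, both statements persist for $\tau,\tau'$ in an open interval about $\tau_*$.

Partition $[-T,T]$ into finitely many closed intervals, each inside one of these open intervals, with endpoints that are not contact times. Then only finitely many instances of (5.2) are needed, and we choose $\eta_0$ accordingly.

Fix one interval, with its $\tau_*$. Let $B_j$ and $B'_j$ be the operators at its two endpoints. The $B_j$ graded-commute among themselves up to negligible terms, and so do the $B_j'$. We show by induction on the size of $I\subset\{1,\dots,N\}$ that
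$$\prod_{j\in I}B'_j\,\Omega\approx\prod_{j\in I}B_j\,\Omega.$$
For a single particle the two sides are equal.

Suppose that $I$ contains a pair $i,j$ not in contact at $\tau_*$. This is always so if $|I|\ge3$. Let $\Pi,\Pi'$ be the products of the other factors. Using the induction hypothesis three times,
$$B_i'B_j'\Pi'\Omega\approx B_i'B_j\Pi\Omega\approx\varepsilon B_jB_i'\Pi\Omega\approx\varepsilon B_jB_i'\Pi'\Omega\approx\varepsilon B_jB_i\Pi\Omega\approx B_iB_j\Pi\Omega.$$

The remaining case is $I=\{i,j\}$ with $i,j$ in contact. Let each of $(A_i,A_j)$ and $(D_i,D_j)$ be $(B_i,B_j)$ or $(B_i',B_j')$. The vector $A_i^*D_i\Omega$ has energy less than $\mu$. By (W3) it equals $\|B_i\Omega\|^2\Omega$. The second rule in (5.2) now gives
$$(A_iA_j\Omega,D_iD_j\Omega)\approx\varepsilon(A_j\Omega,A_i^*D_jD_i\Omega)\approx(A_j\Omega,D_jA_i^*D_i\Omega)=\|B_i\Omega\|^2\|B_j\Omega\|^2.$$
The result is the same for all four choices. Hence $\|B_i'B_j'\Omega-B_iB_j\Omega\|^2\approx0$, which completes the induction. ∎

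## 6 Analyticity in the boost parameter

For strictly local fields, analyticity of the Wightman functions under complex boosts holds without Lorentz covariance [5]. We need a half-plane version for fields that are local only up to a shift.

Let $W$ be the vacuum expectation value of a product of $l$ fields. Let $W'$ be that of the reversed product, with the sign of the graded permutation. For $H\in\mathscr S(\mathbb R^{nl})$ put $H_\lambda=H\circ\Lambda_\lambda^{-1}$, with $\Lambda_\lambda$ acting on every argument, and
$$\Gamma_H(\lambda)=\begin{cases}W(H_\lambda),&\lambda>0,\\W'(H_\lambda),&\lambda<0.\end{cases}$$
Let $H^\infty\subset L^\infty(\mathbb R)$ be the Hardy algebra of the upper half-plane. Put $\mathsf m(\lambda)=\lambda/(\lambda+i)^2$, so that $|\mathsf m|$ is comparable to $\bar\lambda^{-1}$ in the closed upper half-plane.

**Lemma 6.1.** *For each compact $\mathcal K\subset\mathbb R^{nl}$ there are $\beta$ and $K$ such that*
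$$e^{i\beta(\lambda-1/\lambda)}\,\mathsf m(\lambda)^K\,\Gamma_H(\lambda)\in H^\infty\qquad\text{whenever }\operatorname{supp}\hat H\subset\mathcal K.$$

*Proof.* Cut off the momenta $(p_j^2,p_{j\perp})$ outside a bounded set, and treat them as parameters. Regard $W,W'$ as distributions in these parameters and in the differences $\xi_j\in\mathbb R^2$ of the $(x^0,x^1)$-coordinates of consecutive arguments.

By (W2), $W$ is a superposition of the functions $\exp(-i\sum q_j\cdot\xi_j)$ with $q_j^\pm\ge0$. Likewise $W'$ is a superposition of their complex conjugates. By (4.4) there is $a$ such that $W=W'$ if $\xi_j^1>|\xi_j^0|+a$ for all $j$, since every pair of fields then graded-commutes.

*The case $a=0$.* For large $K$, the map $\mathsf T:h\mapsto\mathsf m^K\Gamma_h$ is continuous from $\mathscr S$ to $L^\infty(\mathbb R)$. Suppose that $h$ has compact support in the region $\xi_j^+>0>\xi_j^-$. Then $\Gamma_h(\lambda)=W'(h_\lambda)$ for both signs of $\lambda$. This number is obtained by applying the Fourier transform of $W'$ to
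$$\int h(\xi)\exp\Big(\frac i2\sum_j\big(\lambda q_j^-\xi_j^++\lambda^{-1}q_j^+\xi_j^-\big)\Big)\,d\xi .$$
For $\operatorname{Im}\lambda\ge0$ and $q_j^\pm\ge0$, the exponential has modulus at most $1$. Integration by parts bounds the Schwartz seminorms of the integral, taken over the cone $q_j^\pm\ge0$, by powers of $\bar\lambda$. These seminorms control a tempered distribution supported in that cone. Thus $\mathsf Th\in H^\infty$ for such $h$, with $K$ independent of $h$.

Let $u$ be a continuous functional on $L^\infty$ annihilating $H^\infty$. Then $u\circ\mathsf T$ is a tempered distribution vanishing on an open set of $\xi$'s. Its Fourier support lies in the same cone as that of $W$, because $\Lambda_\lambda$ reverses the cone for $\lambda<0$. By the edge-of-the-wedge theorem [24, Thm. 2-17], $u\circ\mathsf T=0$. The Hahn-Banach theorem gives $\mathsf Th\in H^\infty$ for all $h\in\mathscr S$.

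*The general case.* Let $e_1$ be the unit vector in the $x^1$-direction. Apply the preceding case to $W$ and $W'$ translated by $ae_1$ in each $\xi_j$. If $h$ is the test function induced by $H$, then
$$\mathsf m(\lambda)^K\Gamma_H(\lambda)=(\mathsf Th^{(\lambda)})(\lambda),\qquad h^{(\lambda)}=h(\,\cdot+a\Lambda_\lambda^{-1}e_1).$$
Since $h$ has compact Fourier support, $\lambda\mapsto h^{(\lambda)}\in\mathscr S$ is holomorphic for $\lambda\ne0$. In the upper half-plane its norms are bounded by $C\bar\lambda^{K'}\exp(\beta\operatorname{Im}(\lambda-1/\lambda))$, where $\beta$ and $K'$ depend only on $\mathcal K$ and the norm. The functions $\mathsf Th$ are continuous on $\mathbb R\setminus\{0\}$, so the resulting holomorphic function has the correct boundary values. Increasing $K$ completes the proof. ∎

**Proposition 6.2.** *Let $f=(f_1,\dots,f_N)$ be as in Lemma 5.1. If*
$$\int_1^\infty\log\|\Delta_\lambda(f)\|\,\frac{d\lambda}{\lambda^2}=-\infty,$$
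*then $\Delta_1(f)=0$.*

*Proof.* Take the product $\phi_N\cdots\phi_1\phi_1\cdots\phi_N$, and let $H_t$ be the test function for which
$$\Gamma_{H_t}(\lambda)=\|\Psi_\lambda(t)-\Psi_\lambda(-t)\|^2\qquad(\lambda>0).$$
Its Fourier support lies in a fixed compact set.

Put $f_j^\sharp=\overline{f_j\circ\Lambda_{-1}}$. Its Fourier transform at $p$ is the conjugate of $\hat f_j(p^0,p^1,-p^2,-p_\perp)$. So the $f_j^\sharp$ are admissible, with disjoint planar velocities, and $(f_{j,t})^\sharp=(f_j^\sharp)_{-t}$. For $\lambda<0$, reversing the operators shows that $\Gamma_{H_t}(\lambda)$ is, up to a fixed sign, the same squared norm formed with $f_j^\sharp$ and $|\lambda|$.

By Lemma 5.1, $\Gamma_{H_t}$ converges pointwise on $\mathbb R\setminus\{0\}$ as $t\to\infty$. It is bounded by $C\bar\lambda^K$, uniformly in $t$. Since $H^\infty$ is closed under bounded pointwise limits, Lemma 6.1 gives $G\in H^\infty$ with
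$$|G(\lambda)|=|\mathsf m(\lambda)|^K\|\Delta_\lambda(f)\|^2\qquad(\lambda>0).$$
A non-zero element of $H^\infty$ satisfies $\int\log|G|\,(1+\lambda^2)^{-1}d\lambda>-\infty$. Hence $G=0$ almost everywhere, and $\Delta_1(f)=0$ by continuity in $\lambda$. ∎

## 7 Triviality of the S-matrix

**Theorem 7.1.** *Let $\theta$ have a magnetic part. Let the fields satisfy (W1)–(W3) and be causal with some finite range. Suppose that $\phi_1,\dots,\phi_N$ interpolate particles, and that $f_1,\dots,f_N$ are admissible with pairwise disjoint planar velocities. Then the limits (2.1) exist and*
$$\Psi^+=\Psi^-.$$
*Thus the S-matrix is the identity.*

The restriction to disjoint planar velocities loses no scattering states. For a one-particle vector $\psi=\phi(f)\Omega$, the function $\mathbf x\mapsto(\psi,U(\mathbf x)\psi)$ is the vacuum expectation value of a commutator. It decays rapidly by Corollary 4.4(a), so the spectral measure of $\mathbf P$ in $\psi$ is absolutely continuous. A fixed planar velocity confines $\mathbf p$ to a line, and therefore has measure zero. Hence the products of one-particle vectors occurring in the theorem are total in the $N$-fold tensor product.

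*Proof.* Existence is Lemma 5.1. By a partition of unity, it suffices to prove $\Delta_1=0$ for test functions with Fourier supports near given points $p_j^\circ$ with distinct planar velocities.

The equality $w_i(p_i^\circ)=w_j(p_j^\circ)$ means that the line through the two planar velocities passes through $(-1,0)$. A rotation of the $\mathbf x$-plane preserves (3.3), and for all but finitely many angles it makes the $w_j(p_j^\circ)$ distinct. So we may use Proposition 5.2.

Let $\operatorname{supp}\hat f_j\subset\mathcal K_j$. Then
$$f_j=(2\pi)^{-n}\int f_j(x)\,\alpha_xg_j\,d^nx.$$
Insert this into $\Delta_\lambda$. Use Proposition 5.2 where all $|x_j|\le M\lambda$, and Lemma 5.1 elsewhere. We obtain
$$\|\Delta_\lambda(f)\|\le C_f\Big(e^{-c_M\lambda}+e^{\sqrt\lambda}\max_j\sup_{|x|\ge M\lambda}|f_j(x)|^{1/2}\Big)\qquad(\lambda\ge\lambda_M). \tag{7.1}$$
Here $C_f$ is a product of integrals of $|f_j|+|f_j|^{1/2}$ against a fixed polynomial, and does not depend on $M$. The threshold $\lambda_M$ does not depend on $f$. It is chosen so large that $e^{\sqrt\lambda}$ absorbs the powers of $\lambda$.

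Functions with compact Fourier support cannot decay exponentially. We compensate for this by letting $M$ grow. Put $M_k=2^k$, and choose $r_1\ge\max(2,\lambda_{M_1})$ and
$$r_{k+1}\ge\max\big\{(M_kr_k)^2,\ \lambda_{M_{k+1}},\ e^{1/c_{M_k}}\big\}.$$
Define
$$\varpi(r)=\sum_{k\ge1}\frac{\min(r,r_{k+1})}{M_k\log r_{k+1}}.$$
This function is increasing, concave and subadditive. The ratio $\varpi(r)/r$ decreases to $0$, and $\int_1^\infty\varpi(r)r^{-2}dr<\infty$.

For such $\varpi$, Ingham's theorem [18] provides non-zero functions on $\mathbb R$ which are $O(e^{-\varpi(|x|)})$ and have arbitrarily small Fourier support. We take tensor products, multiply by a Schwartz function with small Fourier support, and modulate. This gives $f_j\in\mathscr S$ with
$$\operatorname{supp}\hat f_j\subset\mathcal K_j,\qquad\hat f_j(p_j^\circ)\ne0,\qquad|f_j(x)|\le Ce^{-\varpi(|x|)}.$$

For $r_k\le\lambda\le r_{k+1}/M_k$, both $\varpi(M_k\lambda)$ and $c_{M_k}\lambda$ are at least $\lambda/\log r_{k+1}$. So (7.1) gives
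$$\log\|\Delta_\lambda(f)\|\le C+\sqrt\lambda-\frac{\lambda}{2\log r_{k+1}}.$$
On each of these disjoint intervals, the last term contributes at most $-1/4$ to the integral in Proposition 6.2. Elsewhere $\log\|\Delta_\lambda(f)\|\le C+K\log\lambda$. The integral therefore equals $-\infty$, and $\Delta_1(f)=0$.

The same argument applies to arbitrary translates of the $f_j$. Every function whose Fourier transform lies in $C_0^\infty(\{\hat f_j\ne0\})$ is a superposition of such translates with a Schwartz weight. Hence $\Delta_1$ vanishes on all test functions with Fourier supports near the $p_j^\circ$. ∎

For covariant fields the conclusion is stronger, and it needs no particles. This is the case relevant to the nets of [2], which are built from Wightman fields.

**Theorem 7.2.** *Let $\theta$ have a magnetic part. Let the fields satisfy (W1) and (W2) and be causal with some finite range. Suppose that they transform covariantly under a unitary representation of the covering group of the Poincaré group, with finite-dimensional representations on the Bose and on the Fermi components. Then all graded commutators are multiples of the identity. Thus the fields are generalized free fields.*

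*Proof.* By covariance, the union of the supports of the commutators $\mathsf C^\lambda$ of all components is independent of $\lambda$. Apply Corollary 4.4(b) with $\Xi=0$ and let $\lambda\to\infty$. It follows that $\mathsf C$ vanishes where $k^+\ne0$. Using rotations as well, $\mathsf C$ is supported in $k=0$.

Let $T=[\phi(f),\phi'(g)]$, with $\hat f,\hat g$ compactly supported, and put $T(x)=U(x)TU(x)^{-1}$. All matrix elements of $T(x)$ on $\mathcal W$ are then polynomials in $x$. Those of $T(x)\Omega$ are bounded and hence constant. So $T\Omega=\gamma\Omega$ for some $\gamma$, and $\gamma=0$ if $T$ is odd.

Let $A$ be a product of fields whose test functions have compact Fourier support. Then
$$(T(x)-\gamma)A\Omega=[T(x),A]\Omega.$$
By Corollary 4.4(a), the right side tends to zero along every ray with $|\mathbf x|>|x^0|$. A polynomial with this property vanishes. Hence $T=\gamma$, and continuity in the test functions completes the proof. ∎

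## 8 Spacetimes without a magnetic part

**Theorem 8.1.** *Suppose that $\theta$ has no magnetic part. If $c_1\perp_0c_2$, then the pointwise product $c_1\cdot\alpha_vc_2$ vanishes for all $v\in J_0$. Consequently, every local Wightman field is causal.*

*Proof.* We may assume that the range $E$ of $\theta$ is a timelike or null two-plane. Let $Z$ be a complement of $E$. For $z\in Z$, Weyl quantization of the restriction of $c$ to $z+E$ gives an operator $c[z]$ on $L^2(\mathbb R)$. The Moyal product becomes the operator product. Translations by $w\in E$ are implemented by Weyl operators $T(w)$.

For a non-zero linear form $\ell$ on $E$, let $\mathcal H(\ell\ge t)$ be the corresponding spectral subspace of its quantization. We use three facts.

1. $T(w)\mathcal H(\ell\ge t)=\mathcal H(\ell\ge t+\ell(w))$.
2. A selfadjoint operator with range in $\mathcal H(\ell\ge t)$ has its symbol supported in $\{\ell\ge t\}$. This follows from the kernel formula, with $\ell$ as position operator.
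3. A closed subspace other than $0$ and $L^2(\mathbb R)$ which is invariant under $T(w)$ for all $w$ in a convex cone with interior has the form $\mathcal H(\ell\ge t)$.

The third fact is the theorem of Katavolos and Power [20], after a symplectic change of coordinates. That theorem states that the non-trivial closed subspaces invariant under right translations and under $e^{isx}$, $s\ge0$, are $L^2[t,\infty)$ and $e^{itx-i\rho x^2/2}H^2$ with $\rho\ge0$.

Suppose that $c_j(z_j+w_j)\ne0$ for $j=1,2$, and that $z_1-z_2+w_1-w_2\in V_+$. Put $A_j=c_j[z_j]$ and
$$\mathcal U=\{w\in E:z_1-z_2+w\in\overline V_+\}.$$
Then $A_1T(w)A_2=0$ for $w\in\mathcal U$. Let $\mathcal N$ be the closed span of the subspaces $T(w)\operatorname{ran}A_2$, $w\in\mathcal U$. It is non-zero, and it is proper because it lies in $\ker A_1$.

We claim that $\mathcal N=\mathcal H(\ell\ge t)$ for some $\ell,t$. Granting this, the first two facts give $\ell(w_1)\le t\le\ell(w_2+w)$ for all $w\in\mathcal U$. So $\ell$ attains its minimum on $\mathcal U$ at the interior point $w_1-w_2$, which is impossible. Symmetry and continuity then give the first assertion.

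If $E$ is timelike, $\mathcal N$ is invariant under $T(w)$ for $w\in E\cap\overline V_+$. The claim follows from the third fact.

If $E$ is null, we adapt the cocycle idea of [20]. In suitable coordinates $\mathcal U=\{(s,y):s\ge\psi(y)\}$ with $\psi$ quadratic. Up to a phase, $T(s,y)=e^{isx}\tau_y$, where $\tau_y$ is translation by $y$. Let $\mathcal N_0$ be the closed span of $e^{isx}\operatorname{ran}A_2$, $s\ge0$. Then $\mathcal N$ is the closed span of the spaces $e^{i\psi(y)x}\tau_y\mathcal N_0$.

By the Beurling-Lax and Wiener theorems, each of $\mathcal N_0,\mathcal N$ is either $L^2$ of a measurable set or $qH^2$ with $|q|=1$. The first alternative would force $\mathcal N=L^2(\mathbb R)$. So $\mathcal N_0=q_0H^2$ and $\mathcal N=qH^2$. The functions
$$\Theta_y=e^{i\psi(y)x}\,\tau_yq_0/q$$
are inner and have no common inner divisor. For all $y$ and $h$,
$$\tau_hq/q=\text{const}\cdot e^{i(\psi(y)-\psi(y+h))x}\,\Theta_{y+h}/\tau_h\Theta_y.$$
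Hence the zeros and the singular measure on $\mathbb R$ of the quotient $\Theta_{y+h}/\tau_h\Theta_y$, counted with signs, are independent of $y$. Their positive part divides every $\Theta_{y+h}$, and their negative part divides every $\tau_h\Theta_y$. Both parts therefore vanish, and $\tau_h\mathcal N=e^{i\gamma(h)x}\mathcal N$ for some additive function $\gamma$.

We have $e^{i(\psi(h)+\gamma(h))x}\mathcal N_0\subset\mathcal N$. Since $\mathcal N$ is proper, $\psi+\gamma$ is bounded below, so $\gamma$ is linear. Thus $\mathcal N$ is invariant under $T(s,y)$ on the half-plane $s+\gamma(y)\ge0$. The third fact proves the claim.

Finally, $c_1(x)c_2(x')$ vanishes for $x-x'\in J_0$, where the commutator of local fields is supported. So these fields are causal. ∎

The weakly coupled $\phi^4_3$ model is a local Wightman theory with a mass gap [13], isolated particles [6] and non-trivial scattering [9]. Together with Theorems 7.1 and 8.1, this gives a complete answer in three dimensions: *causal fields with a non-trivial S-matrix exist if and only if $\theta$ has no magnetic part.*

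## 9 Conclusion and outlook

The locality axiom proposed in [4] is consistent and has models on every Moyal-Minkowski spacetime. But as soon as there is a magnetic part, its massive models do not scatter. An interacting theory on such a spacetime, and in particular on the DFR spacetime, must have non-vanishing commutators arbitrarily far from the light cone. The obstruction comes from the non-commutativity of two spatial coordinates, while purely electric or lightlike non-commutativity causes none.

We have assumed that the fields depend linearly on the elements of the spacetime algebra. Some such link between labels and operators is necessary. Take an ordinary local net $\mathcal A$, a real $c_0\ne0$, and a ball $\mathcal O$ so small that $c_0\star\alpha_vc_0\ne0$ for $v\in\mathcal O-\mathcal O$. To a set $\mathcal P$ of algebra elements, assign the algebra generated by all $\mathcal A(\mathcal O+x)$ with $\alpha_xc_0\in\mathcal P$. This assignment is isotone and local for $\perp_0$, whatever the dynamics of $\mathcal A$.

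Our proofs do not cover interpolating fields which depend polynomially on $c$, as the observables for the potential $c\star f\star c$ in [4] do. Nor do they cover commutators which decay rapidly without vanishing beyond a finite distance, as in [22], or the scattering of massless particles by fields that are not covariant. A causality principle compatible with interaction on these spacetimes would have to make use of possibilities of this kind.

## A Wave packets with exponentially small tails

We use the maximum norm here, and the cutoff functions of Ehrenpreis; see [17, Secs. 1.4 and 8.4].

**Lemma A.1.** *Let $\mathcal K\subset\mathbb R^n$ be compact, and let $m,\eta>0$. There are finitely many points $p_Q\in\mathcal K$, a constant $c>0$ and, for all large $\lambda$, functions $g^Q$ with the following properties.*

(a) *$\hat g^Q$ is supported within distance $\eta$ of $p_Q$, and $\sum_Q\hat g^Q=1$ on $\mathcal K$. Each Schwartz norm of $g^Q$ is bounded by a power of $\lambda$.*

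(b) *Let $h=g^Q_t$ or $h=\partial_tg_t^Q$. For all $\beta$ and $K$,*
$$|\partial^\beta h(x)|\le C_{\beta,K}\,e^{-c\lambda}(1+|x|+|t|)^{-K}\qquad\text{if }|x-tV(p_Q)|\ge\eta(\lambda+|t|).$$

*Proof.* Let $Q$ run through a grid of cubes of side $\delta\le\eta/3$, and let $Q^*$ be the closed $\delta$-neighbourhood of $Q$. Keep the cubes for which $Q^*$ meets $\mathcal K$, and choose $p_Q\in Q^*\cap\mathcal K$.

Let $\rho\ge0$ be smooth, supported in the unit ball, with integral $1$. Put $L=\lfloor\kappa\lambda\rfloor$, with $\kappa>0$ to be chosen. Define $\hat g^Q$ as the convolution of the characteristic function of $Q$ with $L$ copies of $(L/\delta)^n\rho(L\,\cdot/\delta)$. Then (a) holds, and
$$|\partial_\mu^l\hat g^Q|\le(C_\delta L)^l\qquad(l\le L).$$

With $y=x-tV(p_Q)$ we can write
$$\partial^\beta h(x)=\int e^{-iq\cdot y}e^{it\varphi(q)}u(q)\,\hat g^Q(q)\,d^nq,\qquad\varphi(q)=q^0-\omega(\underline q)-q\cdot V(p_Q).$$
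Here $u$ and $\varphi$ are analytic, $\varphi$ is real for real $q$, and $\nabla\varphi(p_Q)=0$. Choose $\delta$ so small that $|\nabla\varphi|\le\eta_1:=\eta/(2e)$ on the complex $\delta$-neighbourhood of $Q^*$.

Cauchy's estimate on a disc of radius $\min(\delta,\,l/(\eta_1|t|))$ gives
$$|\partial_\mu^l(e^{it\varphi}u)|\le C\,(eL/\delta+e\eta_1|t|)^l\qquad(l\le L).$$
Integrate by parts $L$ times along the axis on which $|y|$ is attained. By the Leibniz rule,
$$|\partial^\beta h(x)|\le C\Big(\frac{C'_\delta L+\eta|t|/2}{|y|}\Big)^L.$$
Choose $\kappa$ with $C'_\delta\kappa\le\eta/2$. In the region of (b), the right side is then at most $C\,2^{-L}$.

In the same region the gradient of the full phase is at least $|y|/2$, and $|y|$ dominates a multiple of $1+|x|+|t|$. Integrating by parts $2K$ times gives the bound $C\lambda^{2K}(1+|x|+|t|)^{-2K}$. The geometric mean of the two bounds yields (b), with $c=(\kappa\log2)/4$. ∎
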